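\documentclass{ws-ijmpa}

\begin{document}

\markboth{Stable Pentaquarks}{Stable Pentaquarks}

\catchline{}{}{}{}{}

\title{Stable Pentaquarks and the Number of Quarks in a Hadron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\maketitle

\begin{abstract}
I begin with a short account of what is known about multiquark
binding. I then prove three theorems for the color Coulomb
Hamiltonian, the leading term of three-color QCD with heavy quarks.
(1) The pentaquark $QQ\bar Q'qq$ lies below every meson-baryon
threshold if $m_Q\ge 6m_{Q'}\ge 36m_q$. (2) For strongly ordered masses
and every $N\ge4$, exactly one arrangement of $N$ quarks and antiquarks
is stable, up to charge conjugation. (3) Even for equal masses, there
are stable hadrons with arbitrarily many constituents if there are
enough flavors. This limit of QCD therefore predicts a pentaquark with
zero strong width and puts no upper bound on $N$. The physical quark
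masses lie outside the range covered.
\end{abstract}

\keywords{pentaquark, multiquark, diquark, heavy quark limit}


\section{Status of multiquark binding}

Color symmetry allows hadrons with any number of quarks. Whether they
are bound is a dynamical question. In his 2004 review \cite{zhu}, Zhu
concluded that no available formalism gave a reliable prediction of the
$\Theta^+$ pentaquark or a natural reason for its small width. He also
asked whether hadrons with $4,6,7,\dots,N$ quarks exist, and whether
$N$ is bounded. The $\Theta^+$ is now considered very unlikely
\cite{crede}. The hidden-charm pentaquarks of LHCb \cite{lhcb} are
resonances which decay strongly.

For four quarks there is a controlled answer. The state
$QQ\bar q\bar q$ is stable if $m_Q/m_q$ is large \cite{art,mw,eq},
because the diquark $QQ$ is tightly bound and acts as a heavy antiquark
\cite{sw}. For color Coulomb forces the critical ratio is known
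numerically, $m_q/m_Q\simeq0.15$ \cite{clv,aw}. Allaman et al.\ treated
a strongly ordered tetraquark as a sequence of two-body problems, and
discussed other mass orderings at large $N_c$ \cite{allaman}.

Much less is known for five or more quarks. Nambu's saturation argument
suggests that color electric forces bind only mesons and baryons
\cite{lipkin}, and quark models do give few multiquarks \cite{rvv26}.
The table lists the closest results.

\vspace{0.2cm}
{\footnotesize
\begin{tabular}{|l|l|l|}
\hline
Groups & Setting & Result\\
\hline
Chow \cite{chow}, Cohen et al.\ \cite{chl} &
 Heavy quarks, $N_c\to\infty$ & Stable pentaquark analogs\\
Richard et al.\ \cite{rvv17} &
 $\bar ccqqq$, quark model & Binding needs spin forces\\
An et al.\ \cite{an} &
 $qqQQ\bar Q$, color magnetic model & Stable or narrow candidates\\
Assi et al.\ \cite{assi} &
 $N=4,5,6$, equal heavy masses & No binding found\\
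Song et al.\ \cite{swz} &
 387 pentaquark configurations & 21 shallow states, none deep\\
\hline
\end{tabular}}
\vspace{0.2cm}

The large $N_c$ argument does not settle the case $N_c=3$ \cite{chl}.
Song, Wu and Zhu find all pentaquarks made of $b$ and $c$ quarks
unbound. They also remark that $QQqq\bar s$ would be a deeply bound
analog of $T_{bb}$ if the $\bar s$ were as heavy as the diquark and
formed a compact triplet with it \cite{swz}. That is the picture behind
Theorem 1 below. The binding has still to be compared with that of the
competing heavy meson, and for this reason I take the antiquark to have
an intermediate mass.

I know of no earlier proof of a stable pentaquark in a controlled limit
of continuum QCD with three colors, and of no earlier classification
for general $N$.


\section{Pentaquarks: bound or unbound}

Suppose that $\alpha_s^2m_i\gg\Lambda_{\rm QCD}$ for every quark. At
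fixed particle number and fixed mass ratios, the leading Hamiltonian of
QCD is \cite{pnrqcd,aw}
\begin{equation}\label{H}
H=\sum_i\frac{p_i^2}{2m_i}
 +\alpha_s\sum_{i<j}\frac{T_i\cdot T_j}{|x_i-x_j|}.
\end{equation}
For two quarks, $T_i\cdot T_j$ is $-2/3$ in the $\bar 3$ and $1/3$ in
the $6$. For a quark and an antiquark it is $-4/3$ in the singlet and
$1/6$ in the octet. All energies scale as $\alpha_s^2$, so I put
$\alpha_s=1$ until Section 4.

I assume that no flavor occurs both as a quark and as an antiquark, so
there is no annihilation. I also assume that no flavor occurs more than
twice. The spins can then supply either exchange symmetry, and the
Pauli principle does not restrict the space-color wave function.

For a set $A$ of particles, let $|A|$ be their number, $M_A$ their
total mass and $X_A$ their center of mass. Write $y_i=x_i-X_A$ for
$i\in A$, and $F_A=\sum_{i\in A}T_i$. Let $H_A$ be the operator
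(\ref{H}) for $A$ with the center of mass removed. The bottom of its
spectrum is $E(A)$, and the bottom in the color representation $\rho$
is $E_\rho(A)$. Call $A$ {\it neutral} if its number of quarks minus
antiquarks is divisible by three. A neutral set $S$ has the threshold
\begin{equation}
\Sigma(S)=\min\,[E_1(A)+E_1(B)],
\end{equation}
where the minimum is over splittings of $S$ into two nonempty neutral
sets. If there is no such splitting, $\Sigma(S)=+\infty$. I call $S$
{\it stable} if $E_1(S)<\Sigma(S)$. By Lemma 1 below, a stable set has
a normalizable singlet ground state.

\medskip\noindent{\bf Theorem 1.} {\it Let $S=QQ\bar Q'qq$, where $Q$,
$Q'$, $q$ have masses $M$, $m'$, $m$. If $M\ge6m'$ and $m'\ge6m$, then
$S$ is stable and}
\[
\Sigma(S)-E_1(S)\ge m'/60 .
\]

\noindent{\bf Theorem 2.} {\it Let $S=\{1,\dots,N\}$ be neutral, with
$N\ge4$ and
\begin{equation}\label{hier}
m_k\ge3N^4\,m_{k+1}\qquad(1\le k<N).
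\end{equation}
Then $S$ is stable if and only if none of the sets
$[k]=\{1,\dots,k\}$ with $1\le k<N$ is neutral. In the stable case
$\Sigma(S)-E_1(S)\ge m_{N-2}/6$. The ground state is then unique apart
from spins, and has $L=0$ and even orbital parity.}
\medskip

The condition fixes the arrangement. Let the heaviest particle be a
quark. The net quark number of $[k]$ avoids $0$ modulo 3 only if it
runs through $1,2,1,2,\dots$, and the last particle must bring it to
$0$. In order of decreasing mass, the stable multiquarks are therefore
\[
QQ\bar Q\bar Q,\quad QQ\bar QQQ,\quad QQ\bar QQ\bar Q\bar Q,\quad
QQ\bar QQ\bar QQQ,\quad\dots
\]
and their charge conjugates. There is one for each $N$, and none is a
dibaryon. A pentaquark obeying (\ref{hier}) is stable exactly when the
antiquark is the third heaviest particle. In particular it is unbound
when the antiquark is the heaviest, which is its position in the
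$\Theta^+$.

For large $N$ no hierarchy is needed.

\medskip\noindent{\bf Theorem 3.} {\it There is an absolute constant
$c_0>0$ with the following property. Any set of $2n$ quarks and $2n$
antiquarks of distinct flavors, with masses in $[m,Km]$, contains a
stable subset with at least $c_0K^{-1/2}n^{1/5}$ members.}
\medskip

With $K=1$ this shows that the absence of binding found numerically for
$N=4,5,6$ \cite{assi} cannot persist for all $N$.


\section{Stability of multiquarks}

\subsection{Thresholds}

I use the Hunziker--van Winter--Zhislin (HVZ) theorem \cite{cfks} in
the following form. In the color sector $\rho$, the essential spectrum
of $H_A$ begins at the minimum of $E_\sigma(B)+E_\tau(C)$ over
splittings $A=B\cup C$ and representations with
$\rho\subset\sigma\otimes\tau$. The standard proof applies unchanged,
because its partition of unity commutes with color rotations. In
particular,
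\begin{equation}\label{sub}
E_\rho(B\cup C)\le E_\sigma(B)+E_\tau(C)
\quad\mbox{if }\rho\subset\sigma\otimes\tau .
\end{equation}
Hence $E_\rho\le0$, and a stable set also lies below all channels with
three or more hadrons. The HVZ minimum includes colored clusters. These
are removed by a version of Zhislin's argument for atoms
\cite{zhislin}.

\medskip\noindent{\bf Lemma 1.} {\it If $S$ is stable, then $E_1(S)$ is
an isolated eigenvalue of $H_S$ in the singlet sector.}

\medskip\noindent{\it Proof.} Suppose not. Repeated use of HVZ splits
$S$ into two or more clusters $C_u$ with
$E_1(S)=\sum_uE_{\rho_u}(C_u)$. Here each term is an eigenvalue (zero
for a single particle), and $\bigotimes_u\rho_u$ contains a singlet.
Let $\Phi$ be a normalized singlet built from these eigenfunctions.
Multiply it by $\prod_u\ell^{-3/2}f(X_{C_u}/\ell)$, where $f$ is a
normalized Gaussian. The function
\[
G(z)=\int d^3X\,d^3X'\,\frac{f(X)^2f(X')^2}{|X-X'+z|}
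\]
is bounded and continuous, and $G(0)>0$. The motion of the clusters
costs $O(\ell^{-2})$. Their interaction energy is
\[
\frac1\ell{\sum}'
\Big\langle\Phi,\,T_i\cdot T_j\,
G\Big(\frac{y_i-y_j}{\ell}\Big)\Phi\Big\rangle
=-\frac{G(0)}{2\ell}\sum_u\langle\Phi,F_{C_u}^2\Phi\rangle
+o(\ell^{-1}),
\]
where the primed sum is over pairs in different clusters. I have used
dominated convergence and $\sum_uF_{C_u}\Phi=0$. No trial energy can be
below $E_1(S)$, so every $\rho_u$ is the singlet. Then (\ref{sub})
gives $\Sigma(S)\le E_1(S)$, a contradiction. \hfill$\Box$
\medskip

I will also need three elementary bounds. For disjoint $A$ and $B$,
\begin{equation}\label{split}
H_{A\cup B}=H_A+H_B+\frac{p^2}{2\mu}+V,\qquad
V=\sum_{i\in A,\,j\in B}\frac{T_i\cdot T_j}{|R+y_j-y_i|},
\end{equation}
where $R=X_B-X_A$, $p$ is its momentum and $\mu=M_AM_B/(M_A+M_B)$. The
sum has $n=|A||B|$ terms, and $\|T_i\cdot T_j\|\le4/3$. Fix the
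internal coordinates. Hardy's inequality
$\|\psi/|R-z|\|\le2\|p\psi\|$ gives
\begin{equation}\label{hardy}
\|V\psi\|\le\frac83\,n\,\|p\psi\|.
\end{equation}
For any mass $\nu$, the hydrogen bound is
$p^2/2\nu-g/|R-z|\ge-g^2\nu/2$. Sharing the kinetic energy equally
among the $n$ terms gives
\begin{equation}\label{hyd}
\frac{p^2}{2\nu}+V\ge-\frac89\,n^2\nu .
\end{equation}
Adding particles one at a time, one obtains
\begin{equation}\label{add}
E(A\cup\{l\})\ge E(A)-\frac89|A|^2m_l,\qquad
E(B)\ge-\frac89|B|^2M_B .
\end{equation}

\subsection{Diquark-diquark-antiquark state}

Here I prove Theorem 1 by bounding the two thresholds from below and
the pentaquark from above. Put $\xi=m'/M\le1/6$ and
$\zeta=m/m'\le1/6$.

A meson has energy $-8/9$ times its reduced mass. In a baryon every
pair has the potential $-2/(3r)$. For $Qqq$, drop the kinetic energy of
$Q$. Assign two thirds of the kinetic energy of each $q$ to its
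attraction to $Q$, and one third to the $qq$ pair. Each of the three
two-body problems has reduced mass $3m/2$ and energy $-m/3$. So
$E_1(Qqq)\ge-m$.

For $QQq$, use Jacobi coordinates. The $QQ$ part is at least $-M/9$.
Sharing the remaining kinetic energy between the two $Qq$ potentials
bounds the rest by $-8m/9$. Thus the two thresholds satisfy
\begin{eqnarray}
\Sigma_{\rm I}=E_1(Q\bar Q')+E_1(Qqq)
 &\ge&-\frac{8m'}{9(1+\xi)}-m,\label{t1}\\
\Sigma_{\rm II}=E_1(QQq)+E_1(q\bar Q')
 &\ge&-\frac M9-\frac{8m}9-\frac{8m}{9(1+\zeta)}.\label{t2}
\end{eqnarray}

Label the particles $Q_1Q_2\bar Q'_3q_4q_5$. Take the color state used
by Jaffe and Wilczek \cite{jw}: the pairs $(12)$ and $(45)$ are
antitriplets, and they form a singlet with the antiquark. Any two of
these three antitriplets have color product $-2/3$. By antisymmetry
within the pairs, for $i=1,2$ and $k=4,5$,
\begin{eqnarray*}
&&\langle T_1\cdot T_2\rangle=\langle T_4\cdot T_5\rangle=-2/3,\qquad
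\langle T_i\cdot T_k\rangle=-1/6,\\
&&\langle T_i\cdot T_3\rangle=\langle T_3\cdot T_k\rangle=-1/3 .
\end{eqnarray*}
Let $r=x_1-x_2$, and $u_j=x_j-(x_1+x_2)/2$ for $j=3,4,5$. In these
coordinates the internal kinetic energy is
$p_r^2/M+\sum_jp_j^2/2m_j+(\sum_jp_j)^2/4M$. Use the spatial function
\begin{equation}\label{trial}
\exp\left(-a|r|-b|u_3|-c|u_4|-c|u_5|\right).
\end{equation}
The cross terms $p_j\cdot p_k$ have zero mean. Two independent
particles in concentric $1s$ orbitals with exponents $s$ and $t$ have
mean inverse distance
\[
J(s,t)=\frac{st(s^2+3st+t^2)}{(s+t)^3}
=t\Big[1-\frac{t^2(2s+t)}{(s+t)^3}\Big]
\ge t\Big(1-\frac{2t^2}{s^2}\Big),
\]
and $J(t,t)=5t/8$. Each $Q$ sits at $\pm r/2$ from the midpoint, which
corresponds to the exponent $2a$. The trial energy is therefore
\begin{eqnarray*}
{\cal E}&=&\frac{a^2}M+\frac{b^2}{2m'}+\frac{b^2}{4M}
 +\frac{c^2}m+\frac{c^2}{2M}\\
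&&-\frac23\Big[a+J(2a,b)+J(2a,c)+J(b,c)+\frac58c\Big].
\end{eqnarray*}
Choose $a=M/3$, $b=2m'/3$ and $c=7m/8$. The bound on $J$ gives
\begin{eqnarray}
{\cal E}&\le&-\frac M9-\frac29m'\Big(1-\frac\xi2-4\xi^2\Big)
-m\Big[\frac{49}{64}-\frac{49}{128}\xi\zeta
-\frac{1029}{512}\zeta^2(1+\xi^2)\Big]\nonumber\\
&\le&-\frac M9-0.179\,m'-0.69\,m .\label{up}
\end{eqnarray}
The second line follows on putting $\xi=\zeta=1/6$ in the brackets.
Subtracting (\ref{up}) from (\ref{t1}) and (\ref{t2}),
\begin{eqnarray*}
\frac{\Sigma_{\rm I}-{\cal E}}{m'}&\ge&
 0.179+\frac1{9\xi}-\frac8{9(1+\xi)}-0.31\,\zeta,\\
\frac{\Sigma_{\rm II}-{\cal E}}{m'}&\ge&
 0.179-0.2\,\zeta-\frac{8\zeta}{9(1+\zeta)} .
\end{eqnarray*}
Both right sides decrease with $\zeta$. The first also decreases with
$\xi$, because $(1+\xi)^2>8\xi^2$ in this range. At $\xi=\zeta=1/6$
they exceed $0.032$ and $0.018$ respectively. Both numbers are larger
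than $1/60$, which proves Theorem 1. \hfill$\Box$

\subsection{Colored cores}

Theorem 2 compares energies on the scale of the lightest quarks, so the
energy of the heavier ones must be kept exactly. I do this by induction
on a spectral property.

Call $A$ a {\it core with gap $\Delta>0$} if $E(A)$ is an eigenvalue
whose eigenspace is a single copy of $1$, $3$ or $\bar3$, and
\[
H_A\ge E(A)+\Delta P^\perp .
\]
Here $P$ projects on that eigenspace and $P^\perp=1-P$. The inequality
is required in all color sectors. A single particle is a core with any
gap. The usual dipole sum rule shows that a large gap forces a small
size.

\medskip\noindent{\bf Lemma 2.} {\it In a core with gap $\Delta$,
$\|\,|y_i|P\|^2\le3/(2m_i\Delta)$.}

\medskip\noindent{\it Proof.} By Schur's lemma the range of $P$ has
definite parity. Let $\phi=P\phi$ be normalized, and let $f$ be one
Cartesian component of $y_i$, truncated to $[-\ell,\ell]$. Since $f$ is
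odd, $Pf\phi=0$. Hence
\[
\Delta\|f\phi\|^2\le\langle f\phi,(H_A-E(A))f\phi\rangle
=\sum_{l\in A}\frac{\|(\nabla_lf)\phi\|^2}{2m_l}
\le\frac12\Big(\frac1{m_i}-\frac1{M_A}\Big).
\]
Let $\ell\to\infty$ and sum over the three components. \hfill$\Box$

\medskip\noindent{\bf Lemma 3.} {\it Let $A$ be a core in the $3$ or
$\bar3$ with gap $\Delta$, and put $d=\sum_{i\in A}\|\,|y_i|P\|$. Form
$A'$ by adding a quark or antiquark of mass $m$, and let $\mu<m$ be the
reduced mass. Assume
\[
\Delta\ge|A|^2m,\qquad d\,m\le1/192 .
\]
Put $g=4/3$ if $A'$ is neutral, and $g=2/3$ otherwise. Then $A'$ is a
core with gap $(99/320)g^2\mu$, and
\[
E(A')\le E(A)-\frac9{20}g^2\mu .
\]
Its ground state is a singlet exactly when $A'$ is neutral, and has the
same orbital parity as that of $A$.}

\medskip\noindent{\it Proof.} Let $T$ be the color generator of the new
particle. In (\ref{split}) write $V=V_0+U$ with $V_0=F_A\cdot T/|R|$.
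Both $V_0$ and $p$ commute with $P$. On the range of $P$, the operator
$F_A\cdot T$ equals $-g$ on one irreducible representation $\rho$ and
is positive on the other. Here $\rho=1$ if $A'$ is neutral, and
$\rho=3$ or $\bar3$ otherwise.

The triangle inequality gives
\[
\Big|\frac1{|R-y|}-\frac1{|R|}\Big|\le\frac{|y|}{|R-y|\,|R|}.
\]
By the Schwarz inequality and two uses of Hardy's inequality,
\[
|\langle\chi,UP\psi\rangle|\le\frac43\sum_{i\in A}
\Big\|\frac{\chi}{|R-y_i|}\Big\|\,
\Big\|\frac{|y_i|P\psi}{|R|}\Big\|
\le\frac{16}3\,d\,\|p\chi\|\,\|pP\psi\| .
\]
Apply this with $\chi=P\psi$ and with $\chi=P^\perp\psi$. Since
$\|p\psi\|^2=\|pP\psi\|^2+\|pP^\perp\psi\|^2$,
\begin{equation}\label{err}
|\langle P\psi,UP\psi\rangle|+2|\langle P^\perp\psi,UP\psi\rangle|
\le\frac{32}3\,d\,\|p\psi\|^2\le\frac19\,\frac{\|p\psi\|^2}{2\mu}.
\end{equation}
It follows that
\begin{equation}\label{low}
H_{A'}-E(A)\ge P\Big(\frac89\frac{p^2}{2\mu}+V_0\Big)P
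+P^\perp\Big(\Delta+\frac89\frac{p^2}{2\mu}+V\Big)P^\perp .
\end{equation}
By (\ref{hyd}) with $\nu=9\mu/8$, the last bracket is at least
$\Delta-|A|^2\mu\ge0$. The first term is a hydrogen problem with mass
$9\mu/8$. Its ground level has multiplicity $\dim\rho$, and the rest of
its spectrum starts at $-(9/64)g^2\mu$. Let ${\cal K}$ be the spectral
subspace of $H_{A'}-E(A)$ strictly below $-(9/64)g^2\mu$. The min-max
principle gives $\dim{\cal K}\le\dim\rho$.

For $\psi=P\psi$, (\ref{err}) bounds $H_{A'}-E(A)$ from above by
$(10/9)\,p^2/2\mu+V_0$. The $1s$ state of this operator lies in $\rho$
and has energy $-(9/20)g^2\mu$. So the color invariant space ${\cal K}$
contains a copy of $\rho$. By the dimension bound it equals this copy,
and by Schur's lemma it is a single eigenspace. The gap is at least
$(9/20-9/64)g^2\mu=(99/320)g^2\mu$. Finally, the $1s$ trial state has
the parity of the ground state of $A$, and it is not orthogonal to
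${\cal K}$. \hfill$\Box$

\subsection{Singlet cores}

The mean force exerted by a color singlet vanishes. Ref.~\cite{assi}
uses this to exclude bound states whose color state is a product of
singlets. Mixing with other color states does give an attraction. The
next lemma controls this mixing completely, for any structure of the
lighter system.

\medskip\noindent{\bf Lemma 4.} {\it Let $A$ be a singlet core with gap
$\Delta$, let $B$ be a disjoint neutral set, and put $n=|A||B|$. If
$\Delta\ge15n^2M_B$, then $E_1(A\cup B)=E_1(A)+E_1(B)$. In particular
$A\cup B$ is not stable.}

\medskip\noindent{\it Proof.} For $i\in A$, the product of $T_i^a$ with
a function of the positions is a color octet operator. Its expectation
in a singlet state of $A$ vanishes. So $PVP=0$, and
\[
\langle\psi,V\psi\rangle=\langle P^\perp\psi,V\psi\rangle
+\langle VP\psi,P^\perp\psi\rangle .
\]
By (\ref{hardy}) and $\|pP\psi\|\le\|p\psi\|$,
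\[
|\langle\psi,V\psi\rangle|\le\frac{16}3\,n\,\|P^\perp\psi\|\,\|p\psi\|
\le\frac{\|p\psi\|^2}{2\mu}+\frac{128}9\,n^2\mu\,\|P^\perp\psi\|^2 .
\]
Now let $\psi$ be a normalized overall singlet. The operator $H_B$
commutes with $P$. In the component $P\psi$ the set $B$ is a singlet,
so $H_B\ge E_1(B)$ there. In the component $P^\perp\psi$, use
(\ref{add}), $|A|\ge2$ and $E_1(B)\le0$ to get
$H_B\ge E_1(B)-(2/9)n^2M_B$. Since $\mu<M_B$, (\ref{split}) gives
\[
\langle\psi,H_{A\cup B}\psi\rangle\ge E_1(A)+E_1(B)
+\Big(\Delta-\frac{130}9n^2M_B\Big)\|P^\perp\psi\|^2 .
\]
The last term is nonnegative. The opposite inequality is (\ref{sub}).
\hfill$\Box$
\medskip

The masses within $B$ are arbitrary. For example, $Q\bar Q'qqq$ is not
stable for the Hamiltonian (\ref{H}) once $Q$ and $Q'$ are both
sufficiently heavier than $q$.

\subsection{Strongly ordered masses}

I now prove Theorem 2. Note that $3N^4\ge768$. Let $k_0$ be the first
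index for which $[k_0]$ is neutral. I claim that for $k<k_0$ the set
$[k]$ is a colored core with gap $m_k/8$. This is true for $k=1$. If it
is true for some $k<k_0$, Lemma 2 gives
\[
d\le\sqrt{\frac{12}{m_k}}\sum_{i\le k}\frac1{\sqrt{m_i}}
\le\frac{\sqrt{12}}{1-768^{-1/2}}\,\frac1{m_k}<\frac4{m_k}.
\]
Thus $d\,m_{k+1}\le1/192$. Also $m_k/8\ge k^2m_{k+1}$ by (\ref{hier}).
So Lemma 3 applies, with $\mu\ge(768/769)m_{k+1}$. The new gap is
$11\mu/80\ge m_{k+1}/8$ if $k+1<k_0$, which proves the claim. If
$k+1=k_0$, the result is a singlet core with gap
$11\mu/20\ge m_{k_0}/2$. In both cases
\begin{equation}\label{gain}
E([k+1])\le E([k])-0.199\,m_{k+1}.
\end{equation}

Suppose $k_0<N$. Take $A=[k_0]$ and let $B$ be its complement. Then
$n\le N^2/4$ and $M_B\le1.002\,m_{k_0+1}$, so
\[
15n^2M_B\le N^4m_{k_0+1}\le m_{k_0}/3 .
\]
By Lemma 4, $S$ is not stable.

Suppose $k_0=N$. Then $S$ is a singlet core. Its ground state is
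unique, so it has $L=0$, and its orbital parity is even by Lemma 3.
Consider a splitting $S=A\cup B$ into neutral sets with $1\in A$, and
let $j$ be the smallest index in $B$. The last two particles are both
quarks or both antiquarks, so $j\le N-2$. Build $A$ from $[j-1]$ and
$B$ from $\{j\}$ by adding the particles $l>j$. By (\ref{add}) and
(\ref{hier}),
\[
E_1(A)+E_1(B)\ge E([j-1])-\frac89N^2\sum_{l>j}m_l
\ge E([j-1])-\frac{m_j}{48}.
\]
On the other hand, (\ref{gain}) gives
$E_1(S)=E(S)\le E([j-1])-0.199\,m_j$. The difference exceeds
$m_j/6\ge m_{N-2}/6$. This proves Theorem 2. \hfill$\Box$

\subsection{Comparable masses}

Theorem 3 rests on the following result of Dyson \cite{dyson}. Take $n$
positive and $n$ negative charges of mass $m$, with pair potentials
$\pm e^2/r$ and no exclusion principle. Their ground state energy is at
most $-C\,me^4n^{7/5}$, where $C>0$ is an absolute constant.

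First let all masses equal $m$, and let $A$ consist of $n$ quarks and
$n$ antiquarks. Use trial states in which every quark is red and every
antiquark is antired. Then $\langle T_i\cdot T_j\rangle$ is $1/3$ for
like pairs and $-1/3$ for unlike pairs. This is Dyson's problem with
$e^2=1/3$. Hence $E_\rho(A)\le-\kappa mn^{7/5}$ for some representation
$\rho$, with $\kappa=C/9$.

By charge conjugation, the other $n$ quarks and $n$ antiquarks have the
same energy in $\bar\rho$. Since $\rho\otimes\bar\rho$ contains a
singlet, (\ref{sub}) gives for the whole set $S$
\begin{equation}\label{dys}
E_1(S)\le-2\kappa mn^{7/5}.
\end{equation}
Raising a mass lowers the operator (\ref{H}), so (\ref{dys}) holds
whenever all masses are at least $m$.

By (\ref{sub}), a neutral set which is not stable splits into two
neutral sets with the same total energy. Repeating this gives
$E_1(S)=\sum_uE_1(C_u)$ for a partition of $S$ into stable sets $C_u$.
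Let $N_*$ be the largest of their sizes. By (\ref{add}),
\[
E_1(S)\ge-\frac89N_*^2\sum_uM_{C_u}\ge-\frac{32}9\,Km\,nN_*^2 .
\]
Comparison with (\ref{dys}) gives
$N_*\ge\frac34(\kappa/K)^{1/2}n^{1/5}$. This proves Theorem 3.
\hfill$\Box$
\medskip

The proof needs a growing number of flavors in order to avoid the
exclusion principle. For the stability of matter with non-Abelian
Coulomb forces, see Ref.~\cite{rss}.


\section{Width, confinement and light quarks}

Several of the explanations offered for a narrow $\Theta^+$ relied on a
small overlap with the decay channel or on a cancellation \cite{zhu}.
Theorem 1 needs neither. In the color state of Section 3.2, the
antiquark forms a singlet with any given quark with probability $1/3$.
The strong width vanishes because all channels are closed, and this
holds throughout an unbounded region of masses. The binding is of order
$\alpha_s^2$, while the corrections to (\ref{H}) are of higher order in
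$\alpha_s$.

The binding also survives confinement and spin forces in potential
models. Add to (\ref{H}) a term $W$. Assume that $W\ge-w$ on mesons and
baryons, and that $W\le w+\sigma\sum_{i<j}|x_i-x_j|$ on five-body
singlets, with constants $w,\sigma\ge0$.

\medskip\noindent{\bf Corollary.} {\it If $M\ge6m'\ge36m$, the lowest
singlet energy of $QQ\bar Q'qq$ for $H+W$ lies below every meson-baryon
threshold by at least}
\[
\frac{\alpha_s^2m'}{60}-3w-\frac{35\,\sigma}{\alpha_sm}.
\]

\noindent{\it Proof.} Each threshold is lowered by at most $2w$. Use
(\ref{trial}) with $a,b,c$ multiplied by $\alpha_s$, and give each pair
of identical quarks spin 1. Since $c\le b\le2a$, the mean distance of
any particle from $(x_1+x_2)/2$ is at most $3/(2c)=12/(7\alpha_sm)$.
There are ten pairs, so
$\langle W\rangle\le w+240\sigma/(7\alpha_sm)$. \hfill$\Box$
\medskip

The assumptions hold for the AL1 potential used in Ref.~\cite{swz}. Its
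smeared hyperfine term stays bounded as the heavy masses grow, so $w$
and $\sigma$ can be chosen independent of $M$ and $m'$. That model
therefore contains arbitrarily deeply bound pentaquarks. Their absence
in Ref.~\cite{swz} is a feature of the physical masses.

For QCD with light $u$ and $d$ quarks I have no theorem. I can only
give a heavy quark argument of the kind used for tetraquarks
\cite{mw,eq}. Omitting the two $q$ from (\ref{trial}) shows that the
triplet $QQ\bar Q'$ has energy at most $-\alpha_s^2(M/9+0.179\,m')$ for
$M\ge6m'$. This is below both $QQ+\bar Q'$ and $Q\bar Q'+Q$ by at least
$(0.179-2/21)\alpha_s^2m'>\alpha_s^2m'/12$. The light degrees of
freedom contribute energies of order $\Lambda_{\rm QCD}$. For
$\alpha_s^2m'\gg\Lambda_{\rm QCD}$, every decay which separates the
three heavy particles is thus closed. In the remaining channels the
light quarks see a pointlike triplet, as they do in a bottom hadron. So
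$QQ\bar Q'ud$ is stable in this limit for the same reason as the
$\Lambda_b$. Lattice QCD with unphysical heavy masses could test this.


\section{Summary}

For the leading heavy quark Hamiltonian of three-color QCD, pentaquark
existence can be decided by proof. A stable pentaquark exists with
three flavors and mass ratios of six. For strongly ordered masses the
stable multiquarks are completely classified, with one for every $N$.
There is no upper limit on $N$, with or without a mass hierarchy, if
enough flavors are available.

These results have limits. They do not decide the existence of the
$\Theta^+$, and they do not exclude resonances. The ratio
$m_b/m_c\simeq3$ is too small for Theorem 1, so I predict no new hadron
at the physical masses. The constant $3N^4$ in Theorem 2 has not been
optimized. With more than sixteen flavors asymptotic freedom is lost
above the quark masses, and (\ref{H}) must then be read as the limit of
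a weakly coupled effective theory.

Three questions remain. What are the smallest mass ratios which bind
$QQ\bar Q'qq$? What is the smallest stable multiquark with equal
masses? Is $N$ bounded when the number of heavy flavors is fixed?


\end{document}
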